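\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\covol}{covol}

\begin{document}

\title[A divisibility technique for equidissections]{A divisibility technique for equidissections, with a proof of Stein's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{equidissection} cuts a polytope into simplices of equal volume. Stein conjectured in 2000 that the number of pieces is even for every \emph{balanced} polygon, one whose directed edges parallel to any given line sum to zero. We prove this conjecture. Our technique relabels the vertices of a dissection and keeps account of flags of exterior faces, and it works in every dimension. For balanced $d$-polytopes, the number of pieces is divisible by $p$ when $d$ is a power of the prime $p$, and no other divisibility holds for the whole family. For a product of arbitrary polytopes, it is divisible by the multinomial coefficient of their dimensions. We also show that Monsky's theorem on centrally symmetric polygons extends to every even dimension and fails in every odd one.
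\end{abstract}

\maketitle

\section{Introduction}

It is an old question which numbers of simplices of equal volume can make up a given polytope. The best-known answer concerns the square, which Monsky \cite{mo70} showed cannot be cut into an odd number of triangles of equal area. Mead \cite{me79} extended this to the $d$-cube, where the number of pieces must be a multiple of $d!$. See \cite{ss94} for an introduction to the subject.

Here a \emph{$d$-polytope} is a nonempty finite union of $d$-simplices in $\R^d$, convex or not. A \emph{dissection} expresses it as a finite union of $d$-simplices with disjoint interiors. The simplices need not meet face-to-face, and their vertices may lie anywhere. The \emph{size} of a dissection is its number of simplices, and an \emph{equidissection} is a dissection whose simplices have equal volumes.

Our main concern is a conjecture that would explain Monsky's theorem. Direct the edges of a polygon so that its interior is on the left. The polygon is \emph{balanced} if, for each line, the edge vectors parallel to that line sum to zero. Stein \cite{st00}, who called these polygons \emph{special}, conjectured that none of them has an equidissection of odd size.

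Several cases are known. Monsky \cite{mo90} settled centrally symmetric polygons. Stein \cite{st99} treated polyominoes with an odd number of squares, and Praton \cite{pr02} treated all polyominoes. Stein \cite{st00} verified the conjecture for polygons with at most six sides. Rudenko proved it for balanced lattice polygons of odd area \cite{ru13}, and then for all dissections whose vertices have rational coordinates \cite{ru14}. The last result is the strongest general one that we know of. We also know of no earlier analogue in higher dimensions of the conjecture, or of the theorem on central symmetry.

\section{Summary of Results}

Our first result is Stein's conjecture.

\begin{theorem}\label{stein}
Every equidissection of a balanced polygon has even size.
\end{theorem}

In Section \ref{background} we define balanced polytopes in any dimension, by the vanishing of the Hadwiger invariants that measure edges. Examples are all products of two polytopes of positive dimension, all zonotopes of dimension at least two, and all centrally symmetric polytopes of even dimension.

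\begin{theorem}\label{balanced}
Let $d\ge2$. The greatest common divisor of the sizes of all equidissections of balanced $d$-polytopes is $p$ if $d$ is a power of the prime $p$, and is $1$ otherwise.
\end{theorem}

Thus the statement of Stein's conjecture holds in dimension $d\ge 2$ exactly when $d$ is a power of two. Central symmetry follows a different rule.

\begin{theorem}\label{symmetric}
If $d$ is even, every equidissection of a centrally symmetric $d$-polytope has even size. If $d$ is odd, some convex centrally symmetric $d$-polytope has an equidissection of odd size.
\end{theorem}

\begin{theorem}\label{products}
Let $P_1,\dots,P_r$ be polytopes of positive dimensions $d_1,\dots,d_r$. The size of every equidissection of $P_1\times\cdots\times P_r$ is a multiple of
\[
\frac{(d_1+\cdots+d_r)!}{d_1!\cdots d_r!}.
\]
\end{theorem}

When the factors are segments, this is Mead's theorem. When they are simplices, the product is a \emph{simplotope} and the number displayed is the size of its staircase triangulation, which is therefore a smallest equidissection. For instance, a triangle times a square has a triangulation of size $10$ \cite{sesu}, but its smallest equidissection has size $12$. Table \ref{comparison} compares our results with earlier ones.

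\begin{table}[h]
\small
\begin{tabular}{|l|l|l|}\hline
Family & Earlier cases & Size is a multiple of\\ \hline
balanced polygons & symmetric \cite{mo90}, polyominoes \cite{pr02}, & $2$\\
 & six sides \cite{st00}, rational \cite{ru14} & \\
balanced, $d=p^r$ & cubes \cite{me79} & $p$\\
symmetric, $d$ even & $d=2$ \cite{mo90}, cubes \cite{me79} & $2$\\
$P_1\times\cdots\times P_r$ & cubes \cite{me79} & $d!/(d_1!\cdots d_r!)$\\ \hline
\end{tabular}
\medskip
\caption{\label{comparison}The last column is proved here for the whole family named in the first column.}
\end{table}

Our technique resembles the one that Seacrest and Su \cite{sesu}, building on Bliss and Su \cite{blsu}, used to bound the size of triangulations of simplotopes. They control a triangulation with unknown interior vertices by replacing each vertex with a label. The labelled simplices must cover a model, and so their normalized volumes, or \emph{classes}, are constrained by the chains of exterior faces that they have to supply. Here we measure class $p$-adically and obtain congruences in place of inequalities.

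The use of $p$-adic labels is due to Monsky \cite{mo70}, and the idea of attaching to each triangle the lattice generated by its edges is due to Rudenko \cite{ru14}. Our addition is to use one labelling for every lattice, and to show that each labelling detects only the simplices that span its own lattice. The simplices can then be counted one lattice at a time.

Section \ref{background} fixes notation for classes, lattices and flags. Section \ref{polygons} proves Theorem \ref{stein} directly, since the planar case is short and shows the mechanism. Section \ref{tools} develops the tools for higher dimensions, and Section \ref{divisibility} derives the divisibility statements from them. Section \ref{capped} constructs the odd-dimensional examples of Theorem \ref{symmetric}.

\section{Background}\label{background}

\subsection*{Class}
Over any field $K$, a \emph{simplex} in $K^d$ is an ordered tuple $\sigma=(v_0,\dots,v_d)$ of points. Its \emph{class} is
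\[
\cl(\sigma)=\det(v_1-v_0,\dots,v_d-v_0),
\]
and it is \emph{degenerate} if its class is zero. Unlike \cite{sesu}, we keep the sign. For a polytope $P$ we put $\cl(P)=d!\operatorname{vol}(P)$.

A \emph{chain} is a finite integer combination of simplices, and class extends linearly to chains. The \emph{boundary} of a tuple $\tau=(v_0,\dots,v_{d+1})$ is the chain $\sum_i(-1)^i\tau_i$, where $\tau_i$ omits $v_i$. Cramer's rule gives
\begin{equation}\label{cramer}
\sum_i(-1)^i\cl(\tau_i)=0,\qquad \sum_i(-1)^i\cl(\tau_i)\,v_i=0.
\end{equation}

A chain $c=\sum n_i\sigma_i$ in $\R^d$ \emph{represents} $P$ if
\[
\sum_i n_i\sgn(\cl(\sigma_i))\,\mathbf 1_{\sigma_i}=\mathbf 1_P
\]
almost everywhere. Integration then gives $\cl(c)=\cl(P)$. Adding a boundary to $c$ does not change the left side, because a map from a $d$-sphere to $\R^d$ has degree zero. We always order the simplices of a dissection so that their classes are positive, and their sum then represents $P$.

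\subsection*{Lattices}
Fix a prime $p$. The $p$-adic absolute value of $\mathbb Q$ extends to an absolute value on $\R$ satisfying $|x+y|\le\max(|x|,|y|)$; see \cite{mo70,ss94}. From now on $|\cdot|$ denotes such an extension. Put
\[
\cO=\{x:|x|\le1\},\qquad \fm=\{x:|x|<1\},\qquad k=\cO/\fm .
\]
The field $k$ has characteristic $p$, and a bar will denote reduction modulo $\fm$.

A \emph{lattice} $\Lambda$ is the $\cO$-span of a basis of $\R^d$, and an \emph{affine lattice} is a translate $X=a+\Lambda$. The \emph{covolume} of either is $|\det|$ of the basis. A nondegenerate simplex \emph{generates} $\Lambda$ if its edges $v_i-v_0$ form a basis of $\Lambda$. It \emph{spans} $X$ if in addition its vertices lie in $X$. Each nondegenerate simplex $\sigma$ generates exactly one lattice and spans exactly one affine lattice, both of covolume $|\cl(\sigma)|$.

A point of $X$ and a basis of $\Lambda$ give coordinates in which $X=\cO^d$. When the covolume is $1$ we choose a basis of determinant $1$, so that this change of coordinates preserves class.

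The \emph{reduction} $\bar G$ of a linear subspace $G\subseteq\R^d$ is the image of $G\cap\cO^d$ in $k^d$. Gaussian elimination, with pivots of largest absolute value, gives $G$ a basis whose matrix has entries in $\cO$ and contains an identity submatrix of full size. Hence $\dim\bar G=\dim G$.

\subsection*{Flag Sums}
A \emph{flag} in $K^d$ is a sequence $A=(A_0\subset\cdots\subset A_d)$ of affine subspaces with $\dim A_j=j$. We also write it as $(v;F)$, where $A_0=\{v\}$ and $A_j=v+F_j$, and we call $F$ a \emph{linear flag}.

Let $\sigma$ be a nondegenerate simplex and $\pi$ a permutation of $\{0,\dots,d\}$. Let $A^\pi=(v_{\pi(0)};F^\pi)$ be the flag whose $j$th member is the affine span of $v_{\pi(0)},\dots,v_{\pi(j)}$. The \emph{flag sum} of $\sigma$ is the formal sum
\[
\Phi(\sigma)=\sum_\pi\sgn(\pi)\,[A^\pi].
\]
We set $\Phi(\sigma)=0$ for degenerate $\sigma$ and extend linearly to chains. The coefficient of $(v;F)$ in $\Phi(c)$ is written $\Phi_c(v;F)$. Exchanging $\pi(0)$ and $\pi(1)$ reverses the sign and preserves $F^\pi$, so
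\begin{equation}\label{zero-sum}
\sum_v\Phi_c(v;F)=0\qquad\text{for every }F.
\end{equation}

The next lemma says that flags of interior faces cancel, even when the simplices do not meet face-to-face. It is standard in the theory of scissors congruence \cite{ha57,du01}, and we include a proof.

\begin{lemma}\label{additive}
All chains representing $P$ have the same flag sum, denoted $\Phi(P)$. If $P$ is convex, the coefficient of $A$ is zero unless every $A_j$ is the affine span of a face of $P$. In that case it is the orientation sign of $(w_1,\dots,w_d)$, where $w_j$ points from $A_{j-1}$ into the $j$-dimensional face.
\end{lemma}

\begin{proof}
Given $A=(v;F)$, choose a positively oriented basis $u_1,\dots,u_d$ such that $u_1,\dots,u_j$ span $F_j$. For an integer combination $f$ of indicator functions of polytopes, define
\[
J(f)=\sum_{\epsilon\in\{\pm1\}^d}\epsilon_1\cdots\epsilon_d\,
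\lim_{t\to0^+}f\Bigl(v+\sum_{j=1}^d\epsilon_jt^ju_j\Bigr).
\]
Each of these curves meets any hyperplane finitely often. So the limits exist, and $J$ is a linear functional that ignores changes of $f$ on finitely many hyperplanes.

Let $f$ be the indicator of a convex polytope, and sum over $\epsilon_d$ first. An affine function that does not vanish identically on $A_{d-1}$ has, for small $t$, a sign along the curve that is independent of $\epsilon_d$. The two terms therefore cancel unless $A_{d-1}$ is the span of a facet. If it is, we are left with the same expression for that facet, with sign $+$ or $-$ according as $u_d$ points inward or outward. By induction, $J(f)$ is the coefficient described in the statement.

For a simplex of positive class, that coefficient is $\Phi_\sigma(v;F)$. Linearity of $J$ now gives $\Phi_c(v;F)=J(\mathbf 1_P)$ for every $c$ representing $P$.
\end{proof}

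We record two consequences. Each follows from the lemma for convex polytopes, and then in general by additivity. First, reflection in the origin reverses every $w_j$, so
\begin{equation}\label{reflect}
\Phi_{-P}(-v;F)=(-1)^d\,\Phi_P(v;F).
\end{equation}
Second, the faces of a product are products of faces. Say that $F$ is a \emph{shuffle} of linear flags $G$ and $H$ if each $F_j$ has the form $G_i\oplus H_{j-i}$. Then
\begin{equation}\label{shuffle}
\Phi_{P\times Q}((v,w);F)=\pm\,\Phi_P(v;G)\,\Phi_Q(w;H),
\end{equation}
where the sign is that of the shuffle. The coefficient is zero if $F$ is not a shuffle.

\subsection*{Balanced Polytopes}
We call $P$ \emph{balanced} if
\begin{equation}\label{def-balanced}
\sum_v\Phi_P(v;F)\,v=0\qquad\text{for every linear flag }F.
\end{equation}
In the plane, the left side is minus the sum of the directed edges parallel to $F_1$, so this agrees with Stein's condition.

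The property is affinely invariant and is preserved by unions with disjoint interiors. A product of two polytopes of positive dimension is balanced, by (\ref{shuffle}) and (\ref{zero-sum}). So is a zonotope of dimension at least two, because it can be tiled by parallelepipeds. A centrally symmetric polytope of even dimension is balanced by (\ref{reflect}).

\section{Balanced Polygons}\label{polygons}

In this section $p=2$. We prove a little more than Theorem \ref{stein}: the triangles that generate any one lattice are already even in number.

As an example, cut the rectangle $[0,2]\times[0,1]$ by segments from the origin to $(2,\frac12)$, $(2,1)$ and $(1,1)$. This gives four triangles of class $1$. Two of them generate $\cO^2$, and the other two generate the lattice with basis $(2,0),(0,\frac12)$.

\begin{proof}[Proof of Theorem \ref{stein}]
Dilate the polygon so that every triangle has class $1$. The counterclockwise edge vectors $e,f,g$ of a triangle then satisfy
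\[
e+f+g=0,\qquad \det(e,f)=\det(f,g)=\det(g,e)=1.
\]
For each line $\ell$ through the origin, the edge vectors of all the triangles that are parallel to $\ell$ sum to zero. Indeed, their interior portions cancel, and what remains is the sum of the edges of the polygon parallel to $\ell$.

Fix a lattice $\Lambda$ of covolume $1$, and take coordinates in which $\Lambda=\cO^2$. Let $\|e\|$ be the larger of the absolute values of the coordinates of $e$. The \emph{direction} of a nonzero vector $e$ is the reduction of the line $\R e$. Note that
\begin{equation}\label{directions}
|\det(e,f)|=\|e\|\,\|f\|\qquad\text{if $e$ and $f$ have different directions.}
\end{equation}
For a line $L\subset k^2$ through the origin and a triangle $T$, let $s_L(T)$ be the sum of the edges of $T$ that have direction $L$. Grouping the real lines by their reductions gives
\begin{equation}\label{plane-sum}
\sum_T s_L(T)=0.
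\end{equation}

We claim that $s_L(T)\in\fm\Lambda$ unless $T$ generates $\Lambda$. If none or all of the edges have direction $L$, then $s_L(T)=0$. Otherwise $s_L(T)=\pm e$ for an edge $e$ whose direction differs from the directions of both other edges $f$ and $g$. By (\ref{directions}), $\|e\|\|f\|=\|e\|\|g\|=1$. Since $e=-f-g$, it follows that $\|e\|\le\|f\|=\|g\|$, and so $\|e\|\le1$. If $\|e\|=1$, then $e$ and $f$ lie in $\Lambda$ and have determinant $\pm1$, so $T$ generates $\Lambda$. This proves the claim.

Let $N_\Lambda$ be the number of triangles that generate $\Lambda$. The edges of these triangles reduce to nonzero vectors of $k^2$. By the claim and (\ref{plane-sum}), the reduced edges lying in any one line $L$ sum to zero.

Now consider the function $q(x,y)=xy$ on $k^2$. In characteristic $2$,
\[
q(u+w)=q(u)+q(w)+\det(u,w).
\]
Hence $q$ is additive on each line $L$, and the sum of $q$ over all the reduced edges is $0$. On the other hand, the three edges of each triangle contribute
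\[
q(\bar e)+q(\bar f)+q(\bar g)=\det(\bar e,\bar f)=1 .
\]
Thus $N_\Lambda=0$ in $k$, which means that $N_\Lambda$ is even. Every triangle generates exactly one lattice of covolume $1$, so the total number of triangles is even.
\end{proof}

\section{Tools for Relabelling Dissections}\label{tools}

The proof above had two steps. We showed that a lattice detects only the triangles that generate it, and then we recovered the class of those triangles from their edges. In this section we generalize both steps, for an arbitrary prime $p$.

\subsection*{Relabelling}
Let $X$ be an affine lattice, identified with $\cO^d$. The \emph{label} of a point $v\in X$ is $\bar v\in k^d$. A chain $c$ with vertices in $X$ thus gives a chain $\bar c$ in $k^d$. We relabel flags by the linear map
\[
\rho_X[v;F]=\begin{cases}[\bar v;\bar F]&\text{if }v\in X,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{local}
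Let $\sigma$ be a simplex with $|\cl(\sigma)|\le\covol(X)$. If $\sigma$ spans $X$, then $\rho_X\Phi(\sigma)=\Phi(\bar\sigma)$. Otherwise $\rho_X\Phi(\sigma)=0$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is nondegenerate. In coordinates with $X=\cO^d$, the hypothesis reads $|\cl(\sigma)|\le1$. If $\sigma$ spans $X$, its labels are affinely independent. The span of each face then reduces to the span of its labels, by comparing dimensions, and this gives the first assertion.

Suppose that $\sigma$ does not span $X$. Put $y_i=(1,v_i)/a_i\in\cO^{d+1}$, where $a_i$ is a coordinate of $(1,v_i)$ of largest absolute value. Then $|a_i|\ge1$, with equality exactly when $v_i\in X$. We have
\[
|\det(y_0,\dots,y_d)|=|\cl(\sigma)|\Big/\prod_i|a_i|<1,
\]
since the value $1$ would mean that $\sigma$ spans $X$. So the nonzero vectors $\bar y_i$ span a proper subspace $H$ of $k^{d+1}$.

Let $\mathcal S$ be the poset of nonempty proper subsets of $\{0,\dots,d\}$, and $\mathcal T$ the poset of nonzero proper subspaces of $k^{d+1}$. Define order-preserving maps $f,g:\mathcal S\to\mathcal T$ by
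\[
f(S)=\operatorname{span}\{\bar y_i:i\in S\},\qquad
g(S)=\overline{\operatorname{span}\{y_i:i\in S\}} .
\]
Then $f(S)\subseteq g(S)$ and $f(S)\subseteq H$ for all $S$. Pointwise comparable maps of posets induce homotopic maps of order complexes \cite[1.3]{qu78}. Hence $g$ is homotopic to a constant map.

The order complex of $\mathcal S$ is a $(d-1)$-sphere, and $g$ sends its fundamental cycle to
\[
\sum_\pi\sgn(\pi)\bigl[\,g(\{\pi(0)\})\subset\cdots\subset g(\{\pi(0),\dots,\pi(d-1)\})\,\bigr].
\]
This cycle is zero in reduced homology. The order complex of $\mathcal T$ has no simplices of dimension $d$, so the cycle itself is zero.

Now keep only the terms whose first subspace is not contained in the hyperplane $x_0=0$. These are the terms with $v_{\pi(0)}\in X$. Intersecting their subspaces with the hyperplane $x_0=1$ identifies their sum with $\rho_X\Phi(\sigma)$, which is therefore zero.
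\end{proof}

Combining Lemmas \ref{additive} and \ref{local} gives our counterpart of the covering theorem of \cite{blsu,sesu}. Wherever the vertices of a dissection lie, their labels must account for a flag sum that depends only on $P$.

\begin{proposition}\label{relabel}
Let $c$ represent $P$, and suppose that every simplex of $c$ satisfies $|\cl(\sigma)|\le\covol(X)$. Let $c_X$ be the part of $c$ consisting of the simplices that span $X$. Then
\[
\Phi(\bar c_X)=\rho_X\Phi(P).
\]
In particular, if $\rho_X\Phi(P)\ne0$, then every chain representing $P$ has a simplex with $|\cl(\sigma)|\ge\covol(X)$.
\end{proposition}

Each coefficient here is a Sperner count. Given a flag $A$ in $k^d$, color a point by the least $j$ for which it lies in $A_j$. The coefficient of $A$ in $\Phi(\bar c_X)$ is the signed number of simplices of $\bar c_X$ that carry all $d+1$ colors.

\subsection*{Recovering Class from Flags}
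Let $\cV$ be a set whose elements are labelled by points of a $d$-dimensional affine space. Call a $(d+1)$-tuple from $\cV$ \emph{flat} if its labels are affinely dependent. Write $c\sim c'$ if two chains on $\cV$ differ by a combination of flat tuples and boundaries of $(d+2)$-tuples from $\cV$.

For each affine subspace $B$ spanned by labels, choose $o(B)\in\cV$ with label in $B$. For a flag $A$ of such subspaces, put $o(A)=(o(A_0),\dots,o(A_d))$. The following form of barycentric subdivision is familiar from the theory of arrangements \cite{os80}.

\begin{lemma}\label{subdivide}
Every chain $c$ on $\cV$ satisfies $c\sim\sum_A\Phi_{\bar c}(A)\,o(A)$.
\end{lemma}

\begin{proof}
It suffices to treat one tuple that is not flat. Consider a tuple $(x_0,\dots,x_j,o_{j+1},\dots,o_d)$ in which the labels of $x_0,\dots,x_j$ span a $j$-dimensional subspace $B$, and put $o_j=o(B)$. In the boundary of $(x_0,\dots,x_j,o_j,\dots,o_d)$, any term that omits one of $o_{j+1},\dots,o_d$ has $j+2$ labels in $B$, and so is flat. Hence
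\[
(x_0,\dots,x_j,o_{j+1},\dots,o_d)\sim\sum_{i=0}^j(-1)^{j-i}(x_0,\dots,\widehat{x_i},\dots,x_j,o_j,\dots,o_d).
\]
Apply this for $j=d,d-1,\dots,0$. The final terms are indexed by the permutations $\pi$, where $x_{\pi(j)}$ is the entry deleted at step $j$. The term indexed by $\pi$ is $\sgn(\pi)\,o(A^\pi)$.
\end{proof}

We now collect three facts about class in characteristic $p$. The proof of the third uses the vertex formula for volume of Brion \cite{br88} and Lawrence \cite{la91}.

\begin{proposition}\label{char-p}
Let $c$ be a chain in $k^d$, where $k$ has characteristic $p$.
\begin{enumerate}
\item[(a)] The class of $c$ is a linear function of the coefficients of $\Phi(c)$, taken modulo $p$.
\item[(b)] If $\Phi(c)$ is invariant under translation by some $t\ne0$, then $(d+1)\cl(c)=0$.
\item[(c)] If $d$ is a power of $p$ and $\sum_v\Phi_c(v;F)\,v=0$ for every $F$, then $\cl(c)=0$.
\end{enumerate}
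\end{proposition}

\begin{proof}
Apply Lemma \ref{subdivide} with $\cV=k^d$, each point being its own label. Class vanishes on flat tuples, and on boundaries by (\ref{cramer}). So $\cl(c)=\sum_A\Phi_c(A)\cl(o(A))$, which proves (a).

The moment $M(\sigma)=\cl(\sigma)(v_0+\cdots+v_d)$ also vanishes on flat tuples, and on boundaries by (\ref{cramer}). So $M(c)$ depends only on $\Phi(c)$. Translating $c$ by $t$ adds $(d+1)\cl(c)\,t$ to $M(c)$, and this proves (b).

For (c), discard the degenerate simplices. After enlarging $k$ if necessary, choose a linear form $\xi$ that is nonzero on every edge of every simplex of $c$. In each linear subspace $G\not\subseteq\ker\xi$, choose a vector $o(G)$ with $\xi(o(G))=1$. Put $\gamma(F)=\det(o(F_1),\dots,o(F_d))$.

Let $\sigma$ be a simplex of $c$. For fixed $i$, the $d$ points $(v_j-v_i)/\xi(v_j-v_i)$ with $j\ne i$ form a simplex in the hyperplane $\xi=1$. In that hyperplane, the determinant of $d$ points is a constant multiple of their class. So Lemma \ref{subdivide}, applied in dimension $d-1$, gives
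\[
\sum_{\pi:\ \pi(0)=i}\sgn(\pi)\,\gamma(F^\pi)=\frac{\cl(\sigma)}{\prod_{j\ne i}\xi(v_j-v_i)} .
\]
For distinct scalars $z_0,\dots,z_d$, Lagrange interpolation of $z^d$ shows that
\[
\sum_i \frac{z_i^d}{\prod_{j\ne i}(z_i-z_j)}=1.
\]
Take $z_i=\xi(v_i)$, combine the last two displays, and sum over the simplices of $c$. The result is
\[
(-1)^d\cl(c)=\sum_F\gamma(F)\sum_v\Phi_c(v;F)\,\xi(v)^d .
\]
Since $d$ is a power of $p$, the map $z\mapsto z^d$ is additive. The inner sum is therefore the $d$th power of $\xi\bigl(\sum_v\Phi_c(v;F)\,v\bigr)$, which is zero.
\end{proof}

\subsection*{Finding a Large Lattice}
Our last tool shows that the second assertion of Proposition \ref{relabel} always applies to an affine lattice that is large enough.

\begin{proposition}\label{large}
For every polytope $P$ there is an affine lattice $X$ with $\rho_X\Phi(P)\ne0$ and $\covol(X)\ge|\cl(P)|$.
\end{proposition}

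\begin{proof}
Let $\cV$ be the vertex set of some dissection of $P$. Among the chains on $\cV$ that represent $P$, choose $c$ to minimize $\mu=\max|\cl(\sigma)|$, where the maximum is over the simplices of $c$. This is possible because $\mu$ takes only finitely many values. Since $\cl(P)=\cl(c)$, we have $\mu\ge|\cl(P)|>0$.

Let $X$ be spanned by a simplex of $c$ with $|\cl(\sigma)|=\mu$, and suppose that $\rho_X\Phi(P)=0$. Then $\Phi(\bar c_X)=0$ by Proposition \ref{relabel}. By Lemma \ref{subdivide}, applied to $\cV\cap X$, we can add boundaries to $c_X$ to obtain a chain of flat tuples in $\cV\cap X$. Every such tuple has $|\cl|<\mu$.

If this happened for every such $X$, we would obtain a chain on $\cV$ representing $P$ with a smaller value of $\mu$. So $\rho_X\Phi(P)\ne0$ for at least one of them.
\end{proof}

\section{Divisibility Theorems}\label{divisibility}

\subsection*{Balanced Polytopes}
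With these tools, the argument of Section \ref{polygons} carries over.

\begin{proof}[Proof of Theorem \ref{balanced}]
Let $d$ be a power of $p$. Dilate an equidissection of a balanced polytope $P$ so that every simplex has class $1$. Fix a lattice $\Lambda$ of covolume $1$, identified with $\cO^d$. For a linear flag $E$ in $k^d$ and a simplex $\sigma$, put
\[
s_E(\sigma)=\sum_{F:\ \bar F=E}\ \sum_v\Phi_\sigma(v;F)\,v\ \in\ \R^d .
\]
By Lemma \ref{additive} and (\ref{def-balanced}), these vectors sum to zero over the dissection.

Suppose that $\sigma$ does not generate $\Lambda$. Then it spans no translate of $\Lambda$, and we apply Lemma \ref{local} to every translate. It shows that the coefficients $\Phi_\sigma(v;F)$ sum to zero when $F$ ranges over the flags with $\bar F=E$ and $v$ ranges over any one coset of $\fm\Lambda$. Hence $s_E(\sigma)\in\fm\Lambda$.

Let $N_\Lambda$ be the number of simplices that do generate $\Lambda$. Translate each of them into $\Lambda$, and let $c$ be the sum of the translates. By (\ref{zero-sum}), translation does not change $s_E$. So $s_E(c)\in\fm\Lambda$, and reducing gives
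\[
\sum_{u\in k^d}\Phi_{\bar c}(u;E)\,u=0\qquad\text{for every }E.
\]
By Proposition \ref{char-p}(c), we have $N_\Lambda=\cl(\bar c)=0$ in $k$. Thus $p$ divides each $N_\Lambda$, and so it divides the size of the equidissection.

For the converse, let $d\ge2$ be arbitrary and $0<a<d$. The product of an $a$-simplex and a $(d-a)$-simplex is balanced. Its staircase triangulation consists of $\binom da$ simplices of equal volume \cite{sesu}. By Kummer's theorem, the greatest common divisor of these binomial coefficients is $p$ when $d$ is a power of the prime $p$, and is $1$ otherwise.
\end{proof}

\subsection*{Centrally Symmetric Polytopes}
Here we sort the simplices by the affine lattices that they span, and pair these off by the symmetry.

\begin{proof}[Proof of Theorem \ref{symmetric} for even $d$]
Take $p=2$. Assume that $P=-P$ and that every simplex of the equidissection $c$ has class $1$. For an affine lattice $X$ of covolume $1$, let $N_X$ be the number of simplices that span $X$. Then $\cl(\bar c_X)=N_X$ in $k$. By Propositions \ref{relabel} and \ref{char-p}(a), the parity of $N_X$ is determined by $\rho_X\Phi(P)$.

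Reflecting in the origin gives another dissection of $P$ into simplices of class $1$, and $N_{-X}$ of these span $X$. Hence $N_X\equiv N_{-X}\pmod 2$. It remains to show that $N_X$ is even when $X=-X$.

Write $X=a+\Lambda$, so that $2a\in\Lambda$. The reflection sends $a+x$ to $a+(-x-2a)$. It therefore acts on labels as translation by $t=\overline{2a}$. By (\ref{reflect}),
\begin{equation}\label{even}
\Phi_P(-v;F)=\Phi_P(v;F),
\end{equation}
so $\Phi(\bar c_X)=\rho_X\Phi(P)$ is invariant under this translation.

If $t\ne0$, Proposition \ref{char-p}(b) gives $(d+1)N_X=0$ in $k$. Since $d+1$ is odd, $N_X$ is even.

If $t=0$, then $v$ and $-v$ have the same label for every $v\in X$. By (\ref{even}), the points $v\ne0$ contribute to each coefficient of $\rho_X\Phi(P)$ in equal pairs. The number $\Phi_P(0;F)$ is also even, by (\ref{even}) and (\ref{zero-sum}). So all the coefficients of $\rho_X\Phi(P)$ are even, and Proposition \ref{char-p}(a) shows that $N_X$ is even.
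\end{proof}

\subsection*{Products}
Seacrest and Su \cite{sesu} determine a face by two parts: its \emph{footprint} in a fixed face, and its \emph{shadow} under projection along that face. We split a flag in a product in the same way.

\begin{lemma}\label{footprint}
If $\rho_X\Phi(P)\ne0$ and $\rho_Y\Phi(Q)\ne0$, then $\rho_{X\times Y}\Phi(P\times Q)\ne0$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the dimensions of $P$ and $Q$. Choose flags $(x;D)$ and $(y;E)$ with nonzero coefficients in $\rho_X\Phi(P)$ and $\rho_Y\Phi(Q)$. Consider the flag at $(x,y)$ with linear parts
\[
D_1\oplus0,\ \dots,\ D_a\oplus0,\ D_a\oplus E_1,\ \dots,\ D_a\oplus E_b .
\]
Its footprint in the first factor is $D$, and its shadow in the second is $E$.

By (\ref{shuffle}), only shuffles of linear flags $G$ and $H$ occur in $\Phi(P\times Q)$, and $G_i\oplus H_j$ reduces to $\bar G_i\oplus\bar H_j$. Such a shuffle reduces to the displayed flag exactly when it takes all of $G$ first, $\bar G=D$ and $\bar H=E$. These shuffles have positive sign. So the coefficient of our flag is the product of the two chosen coefficients.
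\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
Let $P$ be the product, and let $m$ be the multinomial coefficient in the statement. Then $\cl(P)=m\prod_i\cl(P_i)$.

Fix a prime $p$, and choose an affine lattice $X_i$ for each $P_i$ by Proposition \ref{large}. By Lemma \ref{footprint}, their product $X$ satisfies $\rho_X\Phi(P)\ne0$. In an equidissection of size $N$, every simplex has class $\cl(P)/N$. Proposition \ref{relabel} therefore gives
\[
\Bigl|\frac mN\Bigr|\prod_i|\cl(P_i)|\ \ge\ \covol(X)\ \ge\ \prod_i|\cl(P_i)| .
\]
Thus $N$ contains at least as high a power of $p$ as $m$ does. This holds for every $p$, so $m$ divides $N$.
\end{proof}

\section{The Capped Cross-Polytope}\label{capped}

We now prove the second half of Theorem \ref{symmetric}. A segment settles $d=1$, so let $d\ge3$ be odd. With $e_1,\dots,e_d$ the standard basis, put
\[
w=\frac{2}{2d-1}\,(1,\dots,1),\qquad
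P=\operatorname{conv}\{\pm e_1,\dots,\pm e_d,\pm w\}.
\]

The point $w$ lies beyond the facet $\sum x_i=1$ of the cross-polytope and strictly beneath all its other facets. Adding $w$ replaces that facet by the $d$ facets $\frac12x_i+\sum_{j\ne i}x_j=1$, and $-w$ lies strictly beneath these. So $P$ is a simplicial polytope, formed by attaching a simplex to each of two opposite facets of the cross-polytope. Each attached simplex has class $1/(2d-1)$, and hence
\begin{equation}\label{class-P}
\cl(P)=2^d+\frac{2}{2d-1}.
\end{equation}

Let $R$ be the ring of rational numbers with odd denominator, and label each point of $R^d$ by its residue modulo $2$. Then $\pm e_i$ have label $\bar e_i$, and $\pm w$ have label $0$.

We use two results from topology. Hopf's theorem says that a map of degree zero between $(d-1)$-spheres extends over the ball. Zeeman's theorem \cite{ze64} concerns a continuous map between finite simplicial complexes that is simplicial on a subcomplex $L$. It says that there is a subdivision of the domain leaving $L$ unchanged, and a simplicial map on this subdivision that agrees with the given map on $L$.

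\begin{proposition}\label{even-classes}
The polytope $P$ has a dissection in which every simplex has class in $2R$.
\end{proposition}

\begin{proof}
Let $\Delta$ be an abstract $d$-simplex with vertices $0,\bar e_1,\dots,\bar e_d$. The labels define a simplicial map $f:\partial P\to\partial\Delta$ with $f(-x)=f(x)$. Since $d$ is odd, the antipodal map of $\partial P$ has degree $-1$. So $f$ has degree zero, and it extends to a continuous map $P\to\partial\Delta$.

Triangulate $P$ by coning from the origin, and apply Zeeman's theorem with $L=\partial P$. We obtain a triangulation of $P$ with no new boundary vertices, together with a simplicial map to $\partial\Delta$ that extends $f$. This map assigns a label to every interior vertex. Since its target is $\partial\Delta$, every $d$-simplex has two vertices with the same label.

The points of $R^d$ with a given residue are dense in $\R^d$. Move each interior vertex to a nearby point of $R^d$ whose residue is its assigned label. If the moves are small enough, every simplex keeps its orientation. The boundary is fixed, so by degree the simplices still dissect $P$. Each of them now has its vertices in $R^d$ and an edge in $2R^d$, so its class lies in $2R$.
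\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric} for odd $d$]
Write the classes in Proposition \ref{even-classes} as $2n_i/q$, where the $n_i$ are positive integers and $q$ is a common odd denominator. Cut the $i$th simplex into $n_i$ simplices by dividing one of its edges into equal parts. All the pieces have class $2/q$. By (\ref{class-P}), their number is
\[
\sum_i n_i=q\Bigl(2^{d-1}+\frac1{2d-1}\Bigr).
\]
This integer is congruent to $1$ modulo $2R$, so it is odd.
\end{proof}

\section{Discussion}

The proof of Theorem \ref{stein} uses the polygon only to know that the edge vectors parallel to each line sum to zero. It therefore applies unchanged to dissections of closed translation surfaces into Euclidean triangles, the setting considered by Rudenko \cite{ru14}.

Theorem \ref{balanced} is best possible for the family of all balanced polytopes, but smaller families may satisfy more. Zonotopes are a natural test. We do not know whether every equidissection of a $d$-dimensional zonotope has size divisible by $d!$, as it does for the cube. For $d=3$, Theorem \ref{balanced} supplies the factor $3$, while Section \ref{capped} shows that the factor $2$ cannot come from central symmetry alone.

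Finally, our construction of odd equidissections gives no estimate of their size. It would be interesting to find the least odd number of tetrahedra of equal volume that can form a convex centrally symmetric polyhedron.

\end{document}
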